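\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.6cm]{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sg}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\Kp}{K^{\perp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable surfaces with singular set]{Stable surfaces with singular set in three-dimensional pseudo-hermitian manifolds}
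\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C17, 49Q20}
\keywords{sub-Riemannian geometry, stable surfaces, singular set, pseudo-hermitian torsion, unimodular groups, roto-translation group}

\begin{abstract}
We give a necessary and sufficient condition for the stability of a complete area-stationary $C^2$ surface, with arbitrary singular set, in a pseudo-hermitian 3-manifold. We assume a curvature condition along the surface which always holds in unimodular Lie groups. Under this condition, uniformly positive curvature excludes complete stable surfaces, and an example on the 3-sphere shows that the condition cannot be removed. We then characterize the complete stable surfaces of the unimodular groups. In the roto-translation group they form two families of planes, while the helicoid is unstable. This corrects the previous classification.
\end{abstract}

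\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

An area-stationary surface $\Sg$ in a contact sub-Riemannian 3-manifold is ruled by characteristic curves outside its singular set $\Sg_0$, where it is tangent to the contact distribution. The complete stable $C^2$ surfaces of the Heisenberg group were classified by Hurtado, Ritor\'e and Rosales \cite{HRR}; for non-singular surfaces see also \cite{DGNP} and \cite{GR}. Rosales \cite{Ro} treated non-singular surfaces in Sasakian manifolds, and Hurtado and Rosales \cite{HR1,HR2} studied singular ones in the Sasakian space forms.

When the torsion $\tau$ does not vanish, the closest results are due to Galli. Let $W$ be the Webster curvature, $Z$ the characteristic field and $\nu_h$ the horizontal normal. By \cite[Proposition~9.8]{G}, a complete stable surface with \emph{empty singular set} satisfies $K:=W-g(\tau(Z),\nu_h)\leq0$, and is vertical if $K=0$. The characteristic curves are assumed there to be all closed or all non-closed. Two curvature assumptions are also made, which we call (H) below and which hold in every unimodular group. Surfaces with singular set are examined in the roto-translation group $\mc{RT}$ in \cite{G}, and in the group $E(1,1)$ in \cite{G2}.

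In this paper we keep only (H), allow any singular set, and obtain a condition which is both necessary and sufficient. The paper is arranged as follows.

Sections two and three contain the structure equations and the description of a stationary surface near its singular set. As in \cite{RR,HRR,Ro,G}, the basic tool is the vertical component of a Jacobi-like field.

In section four we compute the second variation for arbitrary variations in an arbitrary pseudo-hermitian 3-manifold, with the moving frames of \cite{CHMY}. Formulas with a term on the singular curves appeared earlier in \cite{HRR,CH,G,HR2}.

In section five we minimize the second variation along each characteristic curve. What remains is an explicit quadratic form $\mc Q$ on the singular curves, see \eqref{eq:Q}. Writing $m=g(N,T)/|N_h|$, our main result is Theorem~\ref{th:main}:
\begin{quote}\em
A complete, oriented, area-stationary $C^2$ surface satisfying {\rm(H)} is stable if and only if
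\begin{enumerate}
\item[(i)] $K+Z(m)+m^2\leq0$ on the characteristic curves with no endpoint in $\Sg_0$;
\item[(ii)] $W+|\tau|\leq0$ at the isolated singular points;
\item[(iii)] $\mc Q\geq0$.
\end{enumerate}
\end{quote}

In section six we ask whether positive curvature excludes stable surfaces, as positive Ricci curvature does in Riemannian 3-manifolds \cite{FCS}. Theorems~\ref{th:positive} and~\ref{th:example} give the answer:
\begin{quote}\em
A complete oriented $C^2$ surface satisfying {\rm(H)} and $\inf_\Sg(W-|\tau|)>0$ is not stable. On the other hand, $S^3$ carries structures with $W>1/2$ and arbitrarily small torsion which contain a stable embedded sphere.
\end{quote}

In section seven we treat the unimodular groups. There (iii) reduces to the non-negativity of one Schr\"odinger operator on each singular curve (Theorem~\ref{th:groups}). For one family of structures on $SL(2,\rr)$ this reduction requires the surface to be embedded. We also answer the two questions on $E(1,1)$ raised in the introduction of \cite{G2}. Non-unimodular groups are not treated.

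In section eight we prove Theorem~\ref{th:RT}:
\begin{quote}\em
The complete, oriented, stable $C^2$ surfaces in $\mc{RT}=\rr^2\times S^1$ are, up to coverings, the planes $\rr^2\times\{\vartheta_0\}$ and the surfaces $\ell\times S^1$, where $\ell\subset\rr^2$ is a straight line.
\end{quote}
This disagrees with \cite[Theorem~10.10]{G}, where the helicoid is listed as stable and $\ell\times S^1$ is not. We therefore check both examples by a direct computation as well. All references to \cite{G} are to its arXiv version.

\section{Preliminaries}

Let $M$ be a smooth 3-manifold with a contact form $\omega$ and a smooth metric on $\hhh=\ker\omega$. We normalize $d\omega(v,Jv)=|v|^2$, where $J$ is the rotation by a right angle in $\hhh$. This is the case $c_1=1$ of \cite{G}, to which any constant $c_1$ is reduced by rescaling $\omega$. We extend the metric to a Riemannian metric $g$ for which the Reeb field $T$ is a unit normal to $\hhh$.

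Let $\nabla$ be the pseudo-hermitian connection and $\tau=\mathrm{Tor}(T,\cdot)$ its torsion, a symmetric traceless endomorphism of $\hhh$ with eigenvalues $\pm|\tau|$. In a positive orthonormal coframe $e^1,e^2$ of $\hhh$, vanishing on $T$, we have $d\omega=e^1\wedge e^2$ and
\begin{equation}\label{eq:TW}
de^1=\varpi\wedge e^2+\omega\wedge\tau^1,\qquad de^2=-\varpi\wedge e^1+\omega\wedge\tau^2,\qquad d\varpi\equiv-We^1\wedge e^2 \pmod\omega .
\end{equation}
On the bundle $\mc U$ of unit horizontal vectors we define
\[
K(v)=W+g(\tau(v),Jv),\qquad \Kp(v)=K(Jv),\qquad \sigma(v)=-g(\tau(v),v).
\]
On each fiber $K$ ranges over $[W-|\tau|,W+|\tau|]$. If $\theta$ is the angle on the fibers, the forms
\[
\alpha=\cos\theta\,e^1+\sin\theta\,e^2,\qquad \eta=-\sin\theta\,e^1+\cos\theta\,e^2,\qquad \varphi=d\theta+\varpi+W\omega
\]
are globally defined on $\mc U$, and \eqref{eq:TW} becomes
\begin{equation}\label{eq:str}
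\begin{aligned}
d\omega&=\alpha\wedge\eta, & d\alpha&=\varphi\wedge\eta+(\sigma\alpha+\Kp\eta)\wedge\omega,\\
d\varphi&=(\beta\alpha+\beta^\perp\eta)\wedge\omega,\qquad & d\eta&=-\varphi\wedge\alpha-(K\alpha+\sigma\eta)\wedge\omega,
\end{aligned}
\end{equation}
for certain functions $\beta,\beta^\perp$. These equations determine $\varphi$. A \emph{line} is a unit speed horizontal curve $\gamma$ with $\nabla_{\gamma'}\gamma'=0$. Equivalently, its lift $\gamma'$ to $\mc U$ satisfies $\alpha=1$ and $\eta=\omega=\varphi=0$.

A connected unimodular Lie group with a left-invariant structure has a left-invariant orthonormal frame $X$, $Y=JX$, $T$ with
\begin{equation}\label{eq:group}
[X,Y]=-T,\qquad [X,T]=bY,\qquad [Y,T]=-aX,\qquad a\leq b,
\end{equation}
see \cite{Pe} and \cite[\S9]{G}. The Lie algebra is that of the Heisenberg group if $a=b=0$, of $SU(2)$ if $a>0$, of $\mc{RT}$ if $a=0<b$, of $E(1,1)$ if $a<0=b$, and of $SL(2,\rr)$ otherwise. Differentiating the dual coframe gives \eqref{eq:str} with
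\begin{equation}\label{eq:groupK}
\varphi=d\theta,\qquad \beta=0,\qquad K=b\cos^2\theta+a\sin^2\theta,\qquad \frac{dK}{d\theta}=2\sigma,\qquad \frac{d\sigma}{d\theta}=\Kp-K .
\end{equation}
The lines are the curves $p\exp(sZ)$, with $Z$ a unit horizontal vector.

Surfaces are connected, oriented, immersed and without boundary. Completeness refers to the metric induced by $g$. The area is $A=\int|N_h|\,d\Sg$, where $N_h$ is the horizontal part of the unit normal $N$. Outside $\Sg_0=\{N_h=0\}$ we put $\nu_h=N_h/|N_h|$ and $Z=J\nu_h$. The integral curves of $Z$ are the \emph{characteristic curves}.

A \emph{variation} of an immersion $\iota_0$ is a family of maps $\iota_t:\Sg\to M$, equal to $\iota_0$ outside a compact set, such that $\iota$, $\ptl_t\iota$ and $\ptl_t^2\iota$ are $C^1$. Every compactly supported $C^1$ field $U$ along $\Sg$ is the velocity of the variation $\exp(tU)$. The surface is \emph{area-stationary} if $A'(0)=0$ for all variations. It is \emph{stable} if, in addition, $\liminf_{t\to0}t^{-2}(A(t)-A(0))\geq0$ for all variations.

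\section{Jacobi-like fields and the singular set}

We use the following result, see \cite[Theorem~B, \S3, \S7]{CHMY} and \cite[Theorem~5.3, Corollary~5.4]{G}.

\begin{theorem}\label{th:structure}
Let $\Sg$ be a $C^2$ surface whose characteristic curves are lines. Each $p\in\Sg_0$ has a neighborhood of one of the following kinds.
\begin{enumerate}
\item[(a)] Its only singular point is $p$, and it is the union of short arcs of the lines leaving $p$ in all horizontal directions.
\item[(b)] Its singular points form a $C^1$ curve which divides it into two parts. The field $Z$ extends continuously to the curve from both parts, with opposite limits. Each point of the curve is reached transversally by exactly one characteristic curve from each part.
\end{enumerate}
A $C^2$ surface is area-stationary if and only if its characteristic curves are lines and meet the singular curves orthogonally.
\end{theorem}

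Let $F(\eps,s)$ be a family of lines whose lift to $\mc U$ is $C^1$. Primes denote $\ptl_s$ and dots denote $\ptl_\eps$. Let $V$ be the $\eps$-derivative of the lift, and put $x=\alpha(V)$, $y=\omega(V)$, $h=\varphi(V)$. Evaluating \eqref{eq:str} on $(\ptl_s,\ptl_\eps)$ we get
\begin{equation}\label{eq:jacobi}
\eta(V)=y',\qquad x'=\sigma y,\qquad y''+Ky=h,\qquad h'=\beta y .
\end{equation}

From now on $\Sg$ is a $C^2$ area-stationary surface. The flow of $Z$ gives $C^1$ charts $F$ of $\Sg-\Sg_0$. We allow ourselves to reverse $Z$ in a chart, and we always choose $y>0$. The tangent plane is spanned by $Z$ and $y'JZ+yT$, so that
\[
dA=y\,ds\,d\eps,\qquad d\Sg=(y^2+y'^2)^{1/2}\,ds\,d\eps .
\]
For $Z=J\nu_h$ we have continuous functions on $\Sg-\Sg_0$
\[
m:=\frac{y'}{y}=\frac{g(N,T)}{|N_h|},\qquad \kappa:=\frac hy=K+Z(m)+m^2 .
\]

Near an isolated singular point we use the \emph{polar chart} $F(\theta,s)$, $s\geq0$, given by Theorem~\ref{th:structure}(a). In this chart $y=y'=0$ and $h=1$ at $s=0$. For singular curves we have the following fact, which is known in the Heisenberg group \cite{RR}.

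\begin{lemma}\label{lem:chart}
Near a point of a singular curve there is a $C^1$ chart $F(\eps,s)$ by lines, with $C^1$ lift to $\mc U$, such that $F(\cdot,0)$ is the singular curve and $\dot F=JF'$ on it. Thus $x=y=0$ and $y'=1$ at $s=0$. The singular curve is $C^2$, and $h$ is its geodesic curvature.
\end{lemma}

\begin{proof}
Let $\gamma$ be the line of $\Sg$ crossing the curve at $p=\gamma(0)$. The lines through a $C^1$ transversal at a regular point of $\gamma$ form a family $F$ with $C^1$ lift. By Theorem~\ref{th:structure}(b) they stay in $\Sg$ across the singular curve.

The tangent field $\mc X=JN_h$ is $C^1$, and $i_{\mc X}d\Sg=\pm\omega$. Hence its linearization at $p$ has trace $\pm1$, and it kills the tangent to the singular curve. Since $\mc X$ is parallel to $\gamma'$ along $\gamma$, the vector $\gamma'(0)$ is an eigenvector, necessarily with eigenvalue $\pm1$. So $|N_h|\sim|s|$ along $\gamma$, that is, $|y'/y|\sim1/|s|$. The smooth function $y$ therefore has a simple zero, and $F$ is a chart near $p$.

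In this chart the singular curve is a $C^1$ graph over the $\eps$-axis. We translate $s$ so that it becomes $\{s=0\}$, and take $\eps$ to be arc length. Orthogonality gives $\dot F=JF'$ there, after reversing $\eps$ if necessary.
\end{proof}

A \emph{side} is a pair $z=(p,Z)$, where $p$ lies on a singular curve and $Z\in\hhh_p$ is a unit normal to that curve. The set $\mc S$ of sides covers the union $\Gamma$ of the singular curves twice. On $\mc S$ we use the arc length $\eps$ in the direction $JZ$. The two sides at a point have opposite values of $h$. We write
\[
E=h^2+K,\qquad\text{and}\qquad k=\sqrt{-K}\quad\text{when }K\leq0 .
\]

\begin{definition}
The surface satisfies (H) if, along each characteristic curve, $\beta=0$ and $K$ is constant.
\end{definition}

By \eqref{eq:jacobi}, this says that $y'''+Ky'=0$ with $K$ constant, which is the purpose of the two curvature assumptions in \cite[Proposition~9.8]{G}. By \eqref{eq:groupK}, it always holds in unimodular groups.

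Assume that $\Sg$ is complete and satisfies (H). We call a maximal characteristic curve a \emph{segment}. Along it $K$ and $h$ are constant. A finite end of a segment is a singular point. There $y$ has a double zero if the point is isolated, and a simple zero otherwise. Solving $y''+Ky=h$, we find three types of segments. The formulas have their usual meaning for $K\leq0$.

\smallskip
\noindent\textbf{Entire segments.} These have no endpoints, and $y>0$ on $\rr$. Closed curves are included.

\smallskip
\noindent\textbf{Segments issuing from an isolated point.} Here $h=1$, $y=(1-\cos\sqrt K s)/K$ and $y'^2+Ky^2=2y$. The segment is a half-line if $K\leq0$. If $K>0$, it ends at an isolated singular point at $s=2\pi/\sqrt K$. This point differs from the initial one, because around an isolated singular point $J\nu_h$ points everywhere outwards or everywhere inwards.

\smallskip
\noindent\textbf{Segments issuing from a side $z$.} Here
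\begin{equation}\label{eq:y}
y=\frac{\sin\sqrt Ks}{\sqrt K}+h\,\frac{1-\cos\sqrt Ks}{K},\qquad y'^2+Ky^2-2hy=1 .
\end{equation}
The segment is bounded if and only if $K>0$, or $K\leq 0$ and $h<-k$. In that case $E>0$, and $y'(L)=-1$, where $L$ is the length. So the reversed segment issues from a side $z^*$, with the same $K$ and $h$. The sides with bounded segment form an open set $\mc S_b$. The involution $z\mapsto z^*$ of $\mc S_b$ preserves arc length, since the far endpoint moves orthogonally to $Z$ with $JZ$-component $y'(L)=-1$.

\smallskip
By Theorem~\ref{th:structure}, the segments of each of the last two types fill an open set, and the entire segments fill a closed subset of $\Sg$ disjoint from $\Sg_0$.

\section{The second variation formula}

In this section we assume neither (H) nor completeness. For a field $U=lZ+uJZ+wT$ along $\Sg$ we put
\begin{align}
\psi&=wy'-uy=g(U,\,y'T-yJZ),\notag\\
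G&=\frac{(hw-\psi')^2}{y}-\beta w\psi+h\,(uw'-u'w-u^2-Kw^2).\label{eq:G}
\end{align}
The density $G\,ds\,d\eps$ depends neither on the chart nor on the sign of $Z$. All the terms of $G$ except the first are bounded in the charts of section three, up to the singular set.

\begin{theorem}\label{th:second}
Let $\Sg$ be a $C^2$ area-stationary surface. For every variation with velocity $U$, the quotient $2t^{-2}(A(t)-A(0))$ tends as $t\to0$ to
\begin{equation}\label{eq:I}
\mc I(U)=\int_{\Sg-\Sg_0}G\,ds\,d\eps+\int_{\mc S}(\dot w^2-\Kp w^2-huw)\,d\eps\ \in(-\infty,+\infty].
\end{equation}
If $U$ vanishes near the singular curves, then $\mc I(U)$ is finite.
\end{theorem}

\begin{proof}
Cut $\Sg$ along the singular curves, and replace each isolated singular point by its circle of directions. We obtain a $C^1$ surface with boundary $\hat\Sg$, on which $Z$ defines a $C^1$ map $\Phi_0:\hat\Sg\to\mc U$. Lift the variation to maps $\Phi_t$ by requiring $\varphi(\ptl_t\Phi)=0$. Put $\Theta=\alpha\wedge\omega$ and
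\[
\xi_t=\Phi_t^*\Theta(\ptl_s,\ptl_\eps),\qquad \zeta_t=\Phi_t^*(\eta\wedge\omega)(\ptl_s,\ptl_\eps),\qquad R_t=(\xi_t^2+\zeta_t^2)^{1/2}-|\xi_t| .
\]
Then $\xi_0=y$ and $\zeta_0=0$, and the area element at time $t$ is $(\xi_t^2+\zeta_t^2)^{1/2}ds\,d\eps$. Hence
\begin{equation}\label{eq:split}
A(t)=\int\xi_t+2\int\xi_t^-+\int R_t ,
\end{equation}
where $\xi^-=\max(-\xi,0)$. Reversing $Z$ does not change these terms, so near $\ptl\hat\Sg$ we let $Z$ point inwards. From \eqref{eq:str} we get, at $t=0$,
\begin{gather}
\ptl_t\,\varphi(\Phi')=-\beta w,\qquad \ptl_t\,\eta(\Phi')=u'+Kw,\qquad \ptl_t\,\omega(\Phi')=w'-u,\label{eq:ds}\\
\ptl_t\,\omega(\dot\Phi)=\dot w+l,\qquad \ptl_t\,\alpha(\dot\Phi)=\dot l-hu-\Kp w\qquad\text{on }\mc S.\label{eq:de}
\end{gather}

\emph{The first term.} We have $d\Theta=\varphi\wedge\eta\wedge\omega$. By Stokes' theorem,
\[
\frac{d}{dt}\int\xi_t=\int d\Theta(\ptl_t\Phi,\Phi',\dot\Phi)\,ds\,d\eps-\int_{\ptl\hat\Sg}\Theta(\ptl_t\Phi,\dot\Phi)\,d\eps .
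\]
Both integrands vanish at $t=0$. By \eqref{eq:ds}, the $t$-derivative of the first one is
\[
\det\begin{pmatrix}0&u&w\\-\beta w&u'+Kw&w'-u\\h&y'&y\end{pmatrix}=-\beta w\psi+h\,(uw'-u'w-u^2-Kw^2).
\]
The second integrand vanishes for all $t$ on the circles, which are mapped into fibers of $\mc U$. On $\mc S$ its $t$-derivative is $l(\dot w+l)-w(\dot l-hu-\Kp w)$. After an integration by parts, the boundary contributes
\begin{equation}\label{eq:bd1}
-\int_{\mc S}(l^2+2l\dot w+huw+\Kp w^2)\,d\eps
\end{equation}
to the second derivative.

\emph{The second term.} Near a side, $\xi_t$ can be negative only for $s=O(t)$. There $\xi_t=s+t(l+\dot w)+o(t)$ uniformly, by \eqref{eq:de}. The quantity $l+\dot w$ has opposite values on the two sides at a point. Near an isolated point we have $y\sim s^2/2$, while $\xi_t-y$ and $\zeta_t$ are $O(st)$, so the contribution is $O(|t|^3)$. Therefore
\[
2\int\xi_t^-=\frac{t^2}2\int_{\mc S}(l+\dot w)^2\,d\eps+o(t^2).
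\]
Adding $\int_{\mc S}(l+\dot w)^2$ to \eqref{eq:bd1} gives the boundary integral in \eqref{eq:I}.

\emph{The third term.} By \eqref{eq:ds}, $\zeta_t=t\zeta_*+O(t^2)$, where
\[
\zeta_*=(u'+Kw)y-(w'-u)y'=hw-\psi' .
\]
So $2R_t/t^2\to\zeta_*^2/y$ pointwise, and it remains to pass to the limit in the integral. We use $0\leq R_t\leq\min\{|\zeta_t|,\zeta_t^2/(2|\xi_t|)\}$.

Near an isolated point, the first bound for $s\leq C|t|$ and the second for $s\geq C|t|$ give $R_t=O(t^2)$. Also $\zeta_*^2/y$ is bounded there.

Near the singular curves, Fatou's lemma suffices if $\int\zeta_*^2/y=\infty$. Suppose this integral is finite. Where $y\geq C|t|$, with $C$ large, we have $R_t/t^2\leq2\zeta_*^2/y+C'$, and dominated convergence applies. The strip $D_t=\{y\leq C|t|\}$ has measure $O(t)$, and
\[
\int_{D_t}\frac{R_t}{t^2}\leq\frac1{|t|}\Big(\int_{D_t}\frac{\zeta_*^2}{y}\Big)^{1/2}\Big(\int_{D_t}y\Big)^{1/2}+O(t)\longrightarrow0 .\qedhere
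\]
\end{proof}

Thus $\Sg$ is stable if and only if $\mc I(U)\geq0$ for every compactly supported $C^1$ field $U$. We shall use two other expressions for $G$. Expanding the derivative by means of \eqref{eq:jacobi}, one checks that
\begin{equation}\label{eq:G1}
G=\frac{\psi'^2}{y}-\frac{h\psi^2}{y^2}-\Big(\frac{hw\psi}{y}\Big)' .
\end{equation}
If $j$ is a nowhere vanishing solution of
\begin{equation}\label{eq:j}
(j'/y)'+hj/y^2=0,
\end{equation}
then the substitution $\psi=j\cdot(\psi/j)$ turns \eqref{eq:G1} into
\begin{equation}\label{eq:G2}
G=\frac{j^2}{y}\Big(\Big(\frac\psi j\Big)'\Big)^2+B',\qquad B=\frac\psi y\Big(\frac{\psi j'}{j}-hw\Big).
\end{equation}

\section{A stability operator on the singular curves}

Throughout this section $\Sg$ is complete, area-stationary, of class $C^2$, and satisfies (H). At a point of $\Gamma$, the number $K$ is computed in the normal direction and $\Kp$ in the tangent direction. We define
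\begin{equation}\label{eq:P}
P=\begin{cases}\Kp&\text{if }E\leq0,\\ \Kp+\tfrac12(h^2-k|h|)&\text{if }K\leq0<E,\\ \Kp+h^2&\text{if }K>0.\end{cases}
\end{equation}
In these three cases the point has zero, one and two bounded sides respectively. For $f\in C^1_0(\Gamma)$ we put
\begin{equation}\label{eq:Q}
\mc Q(f)=2\int_\Gamma(\dot f^2-Pf^2)\,d\eps+\frac14\int_{\mc S_b}E\,\big(f(z)-f(z^*)\big)^2\,d\eps .
\end{equation}

Let $\mc O$ be the union of the segments issuing from sides. We normalize $y$ on $\mc O$ by \eqref{eq:y}, so that $ds\,d\eps=dA/y$ is a well-defined measure. For a field $U$ we define on $\mc O$
\begin{align*}
j&=1+hy,& D_U&=\Big(\frac\psi j\Big)'-\frac{Ey}{2j^2}\Big[\frac\psi j\Big]_0^L&&\text{on bounded segments},\\
j&=e^{-ks}(y'+ky),& D_U&=\Big(\frac\psi j\Big)'&&\text{on unbounded segments}.
\end{align*}

\begin{proposition}\label{prop:reduction}
The function $j$ is positive. On bounded segments $\int_0^LD_U\,ds=0$, and on unbounded ones $\int_0^\infty yj^{-2}\,ds=\infty$. If $\mc I(U)<\infty$ and $f=g(U,N)|_\Gamma$, then
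\begin{equation}\label{eq:reduction}
\int_{\mc O}G\,ds\,d\eps+\int_{\mc S}(\dot w^2-\Kp w^2-huw)\,d\eps=\mc Q(f)+\int_{\mc O}\frac{j^2}{y}D_U^2\,ds\,d\eps .
\end{equation}
\end{proposition}

\begin{proof}
On a bounded segment, \eqref{eq:y} shows that $j$ solves \eqref{eq:j} and that
\[
j^2=y'^2+Ey^2,\qquad (y'/j)'=-Ey/j^2,\qquad B=\frac{h\psi}{j}\big(w(h-Ky)-uy'\big).
\]
Hence $j>0$ and $\int_0^Ly/j^2=2/E$, which gives $\int_0^L D_U=0$. The field $y'T-yJZ$ is normal to $\Sg$, never vanishes on $[0,L]$, and has length one at both ends. So $[\psi/j]_0^L=\pm(f(z^*)-f(z))$, and
\[
\int_0^L\frac{j^2}{y}\Big(\Big(\frac\psi j\Big)'\Big)^2ds=\frac E2\big(f(z)-f(z^*)\big)^2+\int_0^L\frac{j^2}{y}D_U^2\,ds .
\]
Moreover $B(0)=h^2w^2-huw$. The term $B(L)$ is the value of $-B(0)$ for the side $z^*$.

On an unbounded segment $h\geq-k$, and $y'+ky=e^{ks}+h(e^{ks}-1)/k\geq1$. We have $j'=he^{-ks}$, so $j$ solves \eqref{eq:j}, and
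\[
B=-\frac{h\psi\,(u+kw)}{y'+ky},\qquad B(0)=-khw^2-huw .
\]
The explicit formulas show that $y/j^2$ is bounded away from zero at infinity.

There is no boundary term at infinity. Indeed $\supp U$ has finite Riemannian area, and $y^2+y'^2$ is bounded away from zero along each segment by \eqref{eq:y}. So almost every segment spends a finite time in $\supp U$, and on it $B$ vanishes along a sequence $s\to\infty$.

We now integrate \eqref{eq:G2} over the segments. Each side contributes
\[
-B(0)+\dot w^2-\Kp w^2-huw=\dot f^2-(\Kp+\lambda)f^2,
\]
where $\lambda=h^2$ on $\mc S_b$ and $\lambda=-kh$ elsewhere. The average of $\Kp+\lambda$ over the two sides at a point is $P$. Each bounded segment corresponds to two sides, and \eqref{eq:reduction} follows.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Sg$ be a complete, oriented, area-stationary $C^2$ surface satisfying {\rm(H)}. Then $\Sg$ is stable if and only if
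\begin{enumerate}
\item[(i)] $\kappa\leq0$ on every entire segment;
\item[(ii)] $K(v)\leq0$ for every unit horizontal vector $v$ at an isolated singular point;
\item[(iii)] $\mc Q(f)\geq0$ for every $f\in C^1_0(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $\mc I(U)<\infty$. By (iii) and \eqref{eq:reduction}, it is enough to show that $G$ has non-negative integral over the segments of each of the other two types.

Let $\mc N$ be the union of the entire segments. There (i) and \eqref{eq:G1} give $G\geq-(y\phi)'$, where $\phi=\kappa w(mw-u)$ has compact support in $\mc N$. The flow of $Z$ preserves $\mc N$, and its Jacobian for $dA$ is $y(s)/y(0)$. Differentiating the change of variables formula at $s=0$, we get
\[
\int_{\mc N}(y\phi)'\,ds\,d\eps=\int_{\mc N}(Z\phi+m\phi)\,dA=0 .
\]

By (ii), the segments issuing from an isolated point $p$ are half-lines, and $j=y'$ is a positive solution of \eqref{eq:j}. For this choice $B=-\psi(Kw+uy''/y')$, which tends to $-uw$ as $s\to0$. As in Proposition~\ref{prop:reduction}, there is no term at infinity. So the integral of $G$ over these segments is at least
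\[
\omega(U_p)\int_0^{2\pi}g(U_p,JZ(\theta))\,d\theta=0 .
\]

\emph{Necessity of} (i). Suppose $h>0$ on an entire segment. If $K>0$ then $y$ is periodic, and if $K\leq0$ then $y''\geq h$. In both cases $\inf y>0$. Let $\psi=\chi(s/r)$, where $\chi$ is a cut-off function equal to $1$ near $0$. For large $r$, the function $u_0=\psi/y$ satisfies
\[
\int\big((u_0'+mu_0)^2-\kappa u_0^2\big)\,y\,ds=\int\Big(\frac{\psi'^2}y-\frac{h\psi^2}{y^2}\Big)ds<0 .
\]
The same inequality holds on nearby characteristic curves $F(\eps,\cdot)$. Let $\chi_1(\eps)$ be a cut-off function with small support. Since $F$ need not be injective, we define
\[
u(p)=\Big(\sum_{F(\eps,s)=p}\chi_1(\eps)^2u_0(s)^2\Big)^{1/2}.
\]
This is a Lipschitz function with compact support in $\Sg-\Sg_0$. By the Cauchy--Schwarz inequality, $(Zu+mu)^2\leq\sum\chi_1^2(u_0'+mu_0)^2$ almost everywhere. Hence $\int((Zu+mu)^2-\kappa u^2)\,dA<0$, and we may assume that $u$ is $C^1$ by approximation. By \eqref{eq:G1}, this integral is $\mc I(uJZ)$.

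\emph{Necessity of} (ii). Suppose that $K>0$ on a small closed arc of directions at an isolated point $p$. Let $\chi(\theta)\geq0$, $\chi\not\equiv 0$, be supported in that arc, and let $L(\theta)$ be the lengths of the segments. Take $U_0$ with $U_0(p)=T$ and with no other singular point in its support. Let $U_\delta=-u_\delta JZ$, where $u_\delta=\chi(\theta)\chi_\delta(s/L)$. Here $\chi_\delta$ equals $1$ on $[2\delta,1-2\delta]$, vanishes outside $(\delta,1-\delta)$, and has derivative $O(1/\delta)$.

On these segments $j=y$ solves \eqref{eq:j}. Polarizing \eqref{eq:G2}, we obtain
\[
\mc I(U_\delta)=\iint y\,u_\delta'^2=O(\delta),\qquad \mc I(U_0,U_\delta)=\iint y\,(\psi_0/y)'\,u_\delta' .
\]
The function $y(\psi_0/y)'=\psi_0'-\psi_0y'/y$ tends to $1-2=-1$ as $s\to0$, and vanishes near $s=L$. So $\mc I(U_0,U_\delta)\to-\int\chi\,d\theta<0$. As $\mc I(U_0)$ is finite, $\mc I(U_0+rU_\delta)<0$ if $r$ is large and then $\delta$ is small.

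\emph{Necessity of} (iii). Given $f$, choose $U_0=wT$ supported in $\mc O\cup\Gamma$, with $g(U_0,N)=f$ on $\Gamma$ and $w'=0$ near $\Gamma$. Then $hw-\psi'=Kwy$ near $\Gamma$, so $\mc I(U_0)<\infty$. For $U_1$ with compact support in $\mc O$, \eqref{eq:reduction} gives
\[
\mc I(U_0+U_1)=\mc Q(f)+\big\|D_{U_0}+(\psi_1/j)'\big\|^2,
\]
where the norm is that of $L^2(\mc O,\,j^2y^{-1}ds\,d\eps)$. It suffices to show that $D_{U_0}$ lies in the closure of the space of functions $(\psi_1/j)'$.

Let $D$ be orthogonal to this space. Testing with $U_1=\chi_1(\eps)\chi_2(s)JZ$ in flow boxes, we see that $j^2D/y$ is constant along almost every segment. On almost every unbounded segment the constant is zero, because $\|D\|<\infty$ and $\int y/j^2=\infty$. On bounded segments $\int D_{U_0}\,ds=0$. Hence $D$ is orthogonal to $D_{U_0}$, as required.
\end{proof}

\begin{remark}\label{rem:entire}
Suppose $\kappa\leq0$ and $K\geq0$ on an entire segment. Then $y$ is positive and concave, hence constant. So $K=0$ and $g(N,T)=0$ along the segment. For $\Sg_0=\emptyset$ this is the conclusion of \cite[Proposition~9.8]{G}.
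\end{remark}

The last term of $\mc Q$ couples different singular curves. We control it by moving many curves at once. A \emph{track} is a unit speed parametrization $c:\rr\to\Gamma$ of a singular curve. If a bounded segment issues from $c(\eps_0)$, there is a unique track $\tilde c$ such that the nearby segments join $c(\eps)$ to $\tilde c(\eps)$. We say that $\tilde c$ is \emph{adjacent} to $c$ at $\eps_0$. This relation is symmetric.

\begin{lemma}\label{lem:tracks}
Let $\Sg$ be stable, let $\chi\in C^1_0(\rr)$, and let $\mc F$ be a finite set of tracks. Let $\ptl\mc F$ be the set of $c\in\mc F$ which are adjacent, at some point of $\supp\chi$, to a track outside $\mc F$. Then, with $E^+=\max(E,0)$,
\[
\sum_{c\in\mc F}\int\big(\dot\chi^2-P(c)\chi^2\big)\,d\eps+\frac12\sum_{c\in\ptl\mc F}\int E^+(c)\,\chi^2\,d\eps\geq0 .
\]
\end{lemma}

\begin{proof}
Put $\chi_c=\chi$ for $c\in\mc F$ and $\chi_c=0$ for the other tracks. Define $f\geq 0$ by $f(p)^2=\sum\chi_c(\eps)^2$, the sum being over the pairs $(c,\eps)$ with $c(\eps)=p$. Then $f$ is Lipschitz with compact support, so $\mc Q(f)\geq0$ by approximation. Also $\dot f^2\leq\sum\dot\chi_c^2$ almost everywhere.

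For $z\in\mc S_b$, adjacency along the segment of $z$ matches the pairs $(c,\eps)$ over its initial point with the pairs $(\tilde c,\eps)$ over its final point. By the triangle inequality,
\[
(f(z)-f(z^*))^2\leq\sum(\chi_c(\eps)-\chi_{\tilde c}(\eps))^2 .
\]
A term is non-zero only if exactly one of $c,\tilde c$ belongs to $\mc F$. Each point has at most two bounded sides, and each segment is counted twice. So the last term of \eqref{eq:Q} is at most $\sum_{c\in\ptl\mc F}\int E^+\chi^2$.
\end{proof}

\section{Stable surfaces and positive curvature}

\begin{theorem}\label{th:positive}
Let $\Sg$ be a complete, oriented, area-stationary $C^2$ surface satisfying {\rm(H)}. If $k_0:=\inf_\Sg(W-|\tau|)>0$, then $\Sg$ is unstable.
\end{theorem}

\begin{proof}
Suppose that $\Sg$ is stable. By Theorem~\ref{th:main} and Remark~\ref{rem:entire}, it has neither entire segments nor isolated singular points. So it contains a track $c$. All sides are bounded and $P\geq k_0$. By continuity each track has at most two adjacent tracks, one for each side, and adjacent tracks have the same function $E(\eps)$.

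Let $\mc F_n$ be the set of tracks reached from $c$ in at most $n$ steps. Either $\ptl\mc F_n=\emptyset$, or $\#\ptl\mc F_n\leq2$ and $\#\mc F_n\geq n$. Fix $\chi$ with $\int\dot\chi^2<k_0\int\chi^2$. For large $n$ this contradicts Lemma~\ref{lem:tracks}.
\end{proof}

\begin{corollary}
No left-invariant structure on $SU(2)$ admits a complete, oriented, stable $C^2$ surface.
\end{corollary}

For surfaces with empty singular set this is \cite[Corollary~9.10]{G}. We now show that (H) cannot be removed from Theorem~\ref{th:positive}. We change the curvature in a thin layer around a surface by a $C^1$-small deformation. This device is familiar from scalar curvature geometry, see \cite{BH}.

\begin{theorem}\label{th:example}
For every $\epsilon_0>0$ there is a smooth pseudo-hermitian structure on $S^3$, with the standard contact form, such that
\[
\tfrac34-\epsilon_0<W<1+\epsilon_0,\qquad |\tau|<\epsilon_0,
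\]
and such that a great sphere is area-stationary and stable.
\end{theorem}

\begin{proof}
We start from the unit quaternions with $X=\mathbf i/2$, $Y=-\mathbf j/2$, $T=\mathbf k/2$. Then $a=b=1$, so $W=1$ and $\tau=0$. Let $\rho$ be the $\mathbf k$-coordinate. The sphere $\Sg=\{\rho=0\}$ consists of the lines $\exp(sZ(\theta))$, $0\leq s\leq2\pi$, which join its singular points $\pm1$. We have $y=1-\cos s$ and $h=1$. Put
\[
f=\psi/\sqrt y=\sqrt2\,\big(w\cos\tfrac s2-u\sin\tfrac s2\big).
\]
Then \eqref{eq:G1} becomes
\[
G=f'^2-\tfrac14f^2-\Big(\big(w\cos\tfrac s2-u\sin\tfrac s2\big)\big(w\sin\tfrac s2+u\cos\tfrac s2\big)\Big)' .
\]
At both poles the last product equals $uw$, whose integral in $\theta$ vanishes. Thus
\[
\mc I(U)=\iint(f'^2-\tfrac14f^2)\,ds\,d\theta .
\]

Fix $c>1/4$ close to $1/4$. Choose a smooth $\chi:S^3\to[0,1]$, supported in the open set where the horizontal gradient $\nabla_h\rho$ is non-zero, and equal to $1$ on the part $r\leq s\leq2\pi-r$ of $\Sg$. Since $\sup f^2\leq C\int(f'^2+f^2)$, we can fix $r$ so small that
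\begin{equation}\label{eq:pos}
\int_0^{2\pi}\big(f'^2+(c\chi-\tfrac14)f^2\big)\,ds\geq0\qquad\text{for all }f\in C^1[0,2\pi]\text{ and all }\theta .
\end{equation}
Given $\epsilon>0$, take $q\in C_0^\infty(\rr)$ with $q(t)=t^2/2$ near $0$ and $-\epsilon\leq q''\leq1+\epsilon$. It is obtained by cutting off $t^2/2$ slowly in the variable $\log|t|$. Near $\supp\chi$ let $X_2=\nabla_h\rho/|\nabla_h\rho|$ and $X_1=-JX_2$, with dual coframe $e^1,e^2$. Define
\[
\mu=c\,\chi\,|\nabla_h\rho|^{-2}\,\delta^2q(\rho/\delta),
\]
and declare the coframe $e^{\mu}e^1$, $e^{-\mu}e^2$ orthonormal. This defines a smooth metric on $\hhh$ with the same area form. We denote its invariants by bars.

Write $de^i\equiv p_i\,e^1\wedge e^2\pmod\omega$. By \eqref{eq:TW},
\[
W=X_2p_1-X_1p_2-p_1^2-p_2^2-\varpi(T).
\]
For the new coframe $\bar p_1=e^\mu(p_1-X_2\mu)$ and $\bar p_2=e^{-\mu}(p_2-X_1\mu)$, while $\bar\varpi(T)$ and $\bar\tau$ involve only $\mu$ and $T\mu$. As $\delta\to0$ we have $\mu=O(\delta^2)$ and $d\mu=O(\delta)$. Since $X_1\rho=0$, we also have $X_1X_1\mu=O(\delta^2)$. Therefore
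\[
\bar\tau=O(\delta),\qquad \bar W=1-X_2X_2\mu+O(\delta)=1-c\chi\,q''(\rho/\delta)+O(\delta).
\]
The required bounds hold when $c-1/4$, $\epsilon$ and $\delta$ are small.

Finally, consider a variation $\iota_t$ of $\Sg$. On $\Sg\cap\supp\chi$ we have $X_1=\pm Z$ and $|U\rho|=|\nabla_h\rho|\,|\psi|/y$. So
\[
\mu\circ\iota_t=\tfrac12c\chi\,t^2\psi^2/y^2+o(t^2).
\]
The new area element is the norm of the pair $\iota_t^*(e^\mu e^1\wedge\omega)$, $\iota_t^*(e^{-\mu}e^2\wedge\omega)$, whose second entry is $O(t)$ there. Hence
\[
\bar A(t)=A(t)+\frac{t^2}2\iint c\chi f^2\,ds\,d\theta+o(t^2).
\]
So $\Sg$ is area-stationary for the new structure, and it is stable by \eqref{eq:pos}.
\end{proof}

\section{Complete stable surfaces in unimodular groups}

In this section $\Sg$ is a complete area-stationary $C^2$ surface in the group \eqref{eq:group}. Along a track $c$ we write $\dot c=JZ(\theta)$, so that $h=\dot\theta$. The next lemma extends a property known in the Sasakian space forms, see \cite{RR,HR2}.

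\begin{lemma}\label{lem:pendulum}
If $E>0$ at some point of a track, then $E$ is constant along it, and
\begin{equation}\label{eq:pendulum}
\dot h=-\sigma,\qquad \ddot h+(\Kp-K)h=0 .
\end{equation}
\end{lemma}

\begin{proof}
Where $E>0$, at least one side is bounded. The equations do not depend on the side, so we work with a bounded one. Its length $L$ and the integral $\Lambda=\int_0^Ly\,ds$ are analytic functions of $(K,h)$ on the connected open set $\{K>0\}\cup\{K\leq0,\,h<-k\}$. For $K>0$, \eqref{eq:y} and $y''+Ky=h$ give
\[
L=\frac2{\sqrt K}\Big(\frac\pi2+\arctan\frac h{\sqrt K}\Big),\qquad \Lambda=\frac{hL+2}{K}.
\]
It follows that
\[
\ptl_hL=\frac2E,\qquad 2h\,\ptl_KL+\Lambda=\frac2E .
\]
By analyticity these two identities hold on the whole set.

By Lemma~\ref{lem:chart}, $L$ is a $C^1$ function of $\eps$, and hence so is $h$. Orthogonality at the far endpoint says that $\dot L+x(L)=0$. Here $x(L)=\sigma\Lambda$ by \eqref{eq:jacobi}, and $\dot K=2\sigma h$ by \eqref{eq:groupK}. So
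\[
0=\dot L+\sigma\Lambda=\frac2E(\dot h+\sigma).
\]
Thus $\dot E=2h(\dot h+\sigma)=0$ wherever $E>0$, and $E$ is constant by continuity. The second equation in \eqref{eq:pendulum} is the derivative of the first.
\end{proof}

\begin{lemma}\label{lem:RT}
Let $a=0<b$ and let $\Sg$ be stable. Then $h\equiv0$ on every singular curve.
\end{lemma}

\begin{proof}
Suppose $h\not\equiv0$ on a track $c$. As $K\geq0$, the function $E$ is a positive constant, and $h^2\leq E$. At a zero of $K$ we have $\dot\theta\neq0$, so these zeros are isolated. Thus $P=\Kp+h^2$ almost everywhere. We apply Lemma~\ref{lem:tracks} to $\mc F=\{c\}$ and to the function $h\chi$. Integrating by parts with \eqref{eq:pendulum}, we get
\[
0\leq\int h^2\dot\chi^2+\int\Big(\Kp-K-P+\frac E2\Big)h^2\chi^2=\int h^2\dot\chi^2-\frac E2\int h^2\chi^2 .
\]
This is false if $\chi$ equals $1$ on a long interval and $\int\dot\chi^2$ is small.
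\end{proof}

\begin{theorem}\label{th:groups}
Let $\Sg$ be a complete, oriented, area-stationary $C^2$ surface in the group \eqref{eq:group}. If $a<0<b$, assume that $\Sg$ is embedded. Then $\Sg$ is stable if and only if
\begin{enumerate}
\item[(i)] $\kappa\leq0$ on every entire segment;
\item[(ii)] either $b\leq0$, or $\Sg$ has no isolated singular points;
\item[(iii)] along every track, $\int(\dot\chi^2-P\chi^2)\,d\eps\geq0$ for all $\chi\in C^1_0(\rr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\max K=b$, the first two conditions are those of Theorem~\ref{th:main}. On a closed singular curve, (iii) extends to periodic functions by a cut-off. So (iii) implies $\mc Q\geq0$.

Conversely, let $\Sg$ be stable, and fix a track $c$ and a function $\chi$. If $E\leq0$ along $c$, no track is adjacent to $c$, and Lemma~\ref{lem:tracks} gives (iii).

Otherwise $E$ is a positive constant. By \eqref{eq:pendulum}, $c$ and the tracks reached from it are analytic. Adjacent tracks have opposite left-invariant velocities near the point of adjacency, hence everywhere. So all these tracks have the same functions $P$ and $E$. Let $\mc F_n$ be the set of tracks reached from $c$ by at most $n$ adjacencies at points of $\supp\chi$. By Lemma~\ref{lem:tracks}, it is enough to prove that $\liminf\#\ptl\mc F_n/\#\mc F_n=0$. Since $\ptl\mc F_n\subset\mc F_n-\mc F_{n-1}$, this holds if $\#\mc F_n=O(n)$.

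If $b\leq0$, then $h$ never vanishes and exactly one side is bounded. So $\#\mc F_n\leq2$. If $a\geq0$ and $b>0$, then $K>0$ along $c$; for $a=0$ this follows from Lemma~\ref{lem:RT}. Then $\#\mc F_n\leq2n+1$, as in the proof of Theorem~\ref{th:positive}.

Let $a<0<b$. As $\Sg$ is embedded, a track is determined by the corresponding curve in the group. The equations $y(L)=0$ and $y'(L)=-1$ give
\[
\frac{\sin\sqrt KL}{\sqrt K}=-\frac{2h}E,\qquad \frac{1-\cos\sqrt KL}{K}=\frac2E .
\]
Since $\ad_Z^3=-K\ad_Z$, an adjacent track $\tilde c=c\exp(LZ)$ satisfies
\[
\Ad_{\tilde c}=\Ad_c\Big(I-\frac{2h}E\ad_Z+\frac2E\ad_Z^2\Big).
\]
By analyticity this holds for all $\eps$. The right-hand side is unchanged if $(Z,h)$ is replaced by $(-Z,-h)$. Hence two tracks adjacent to the same track differ by a constant element of the center, which is a discrete cyclic group.

So every track reached from $c$ is a central translate of $c$ or of one fixed $\tilde c$. A side is bounded exactly when $K>0$ or $h<0$. By analyticity, $c$ and $\tilde c$ therefore have finitely many adjacent tracks over $\supp\chi$. Adjacency commutes with central translations, and we conclude that $\#\mc F_n=O(n)$.
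\end{proof}

When $K\leq0$, the third condition becomes a numerical one.

\begin{corollary}\label{cor:negative}
Let $a<0$ and $b\leq0$. There is a number $E_*=E_*(a,b)\in(0,\infty)$ such that a complete, oriented, area-stationary $C^2$ surface is stable if and only if $\kappa\leq0$ on its entire segments and $E\leq E_*$ on its singular curves.
\end{corollary}

\begin{proof}
If $E\leq0$ along a track, then $P=\Kp\leq0$ and (iii) holds. If $E>0$, then $|\dot\theta|=|h|=(E+k^2)^{1/2}$, and we can use $\theta$ as parameter. The coefficients are $\pi$-periodic. So (iii) holds if and only if
\[
\mc J_E(f)=\int_0^\pi\Big(|h|f_\theta^2+\frac{|\Kp|}{|h|}f^2-\frac{|h|-k}{2}f^2\Big)d\theta
\]
is non-negative on $\pi$-periodic functions.

As $E$ increases, $|h|/\sqrt E$ and $1/(|h|\sqrt E)$ do not increase, while $(|h|-k)/\sqrt E=\sqrt E/(|h|+k)$ does not decrease. Hence $\mc J_E(f)/\sqrt E$ is non-increasing and continuous in $E$. For large $E$ we have $\mc J_E(1)<0$. The function $\Kp$ has at most finitely many zeros, and $k>0$ at them. By the Poincar\'e inequality, the integral of the first two terms is at least $C^{-1}\int f^2$, uniformly for $E\leq1$. Since $|h|-k\leq\sqrt E$, we get $\mc J_E\geq0$ for small $E$. So the set of $E>0$ with $\mc J_E\geq0$ is an interval $(0,E_*]$.
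\end{proof}

\begin{remark}
In \cite{G2} Galli asks whether a complete stable surface of $E(1,1)$ with a singular curve must be ruled by sub-Riemannian geodesics. He also asks whether there are complete stable non-singular surfaces besides three families of planes, which are ruled by such geodesics.

Fix $Z=Z(\theta)$ with $\sigma\neq0$. Then $K<0$, and the lines in the direction $Z$ are not sub-Riemannian geodesics \cite[Remark~4.2]{G}. Consider the surfaces
\[
\exp(\eps JZ)\exp(sZ)\qquad\text{and}\qquad\exp(\eps T)\exp(sZ).
\]
They have $h=0$, and $y=k^{-1}\sinh ks$ and $y=\cosh ks$ respectively. They are area-stationary by Theorem~\ref{th:structure}. The induced metric $(ds+x\,d\eps)^2+(y^2+y'^2)d\eps^2$ is complete, because $1+x^2\leq C(y^2+y'^2)$. Both are stable by Corollary~\ref{cor:negative}. So the first answer is negative and the second is positive.
\end{remark}

\section{Classification in the roto-translation group}

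On $\mc{RT}=\rr^2\times S^1$, with coordinates $(x_1,x_2,\vartheta)$, the frame
\[
X=\ptl_\vartheta,\qquad Y=\cos\vartheta\,\ptl_{x_1}+\sin\vartheta\,\ptl_{x_2},\qquad T=\sin\vartheta\,\ptl_{x_1}-\cos\vartheta\,\ptl_{x_2}
\]
satisfies \eqref{eq:group} with $a=0$ and $b=1$. Thus $K=g(Z,X)^2$.

\begin{theorem}\label{th:RT}
A complete oriented $C^2$ surface immersed in $\mc{RT}$ is stable if and only if it is one of the following:
\begin{enumerate}
\item[(i)] a plane $\rr^2\times\{\vartheta_0\}$;
\item[(ii)] a covering of $\ell\times S^1$, where $\ell\subset\rr^2$ is a straight line.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sg$ be stable. By Theorem~\ref{th:groups} it has no isolated singular points. If $\Sg_0=\emptyset$, Remark~\ref{rem:entire} gives $Z=\pm Y$ and $g(N,T)=0$. So $\Sg$ is tangent to $Y$ and $T$, and by completeness it is a plane as in (i).

Otherwise $\Sg$ contains a track $c$. By Lemma~\ref{lem:RT} we have $h\equiv0$, so $\theta$ and $P=\Kp$ are constant along $c$. Condition (iii) of Theorem~\ref{th:groups} forces $\Kp=0$, that is, $\dot c=\pm Y$. Lines continue in $\Sg$ across the singular curves, so $(\eps,s)\mapsto c(\eps)\exp(sX)$ maps $\rr^2$ into $\Sg$. The induced metric is $ds^2+d\eps^2$, hence this map is a covering of $\Sg$. Its image in $\mc{RT}$ is $\ell\times S^1$.

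Conversely, both families are area-stationary by Theorem~\ref{th:structure}. In (i) there are no singular points and $\kappa=0$. In (ii) all segments are bounded and end on singular curves, where $P=0$. Both are stable by Theorem~\ref{th:groups}.
\end{proof}

The next two remarks do not use the previous sections. They confirm the two points on which Theorem~\ref{th:RT} differs from \cite[Propositions~10.7 and~10.9]{G}.

\begin{remark}[The helicoid is unstable]
Use the coordinates $s=x_1\cos\vartheta+x_2\sin\vartheta$, $t=x_1\sin\vartheta-x_2\cos\vartheta$ and $\vartheta$. Then $X=\ptl_\vartheta-t\ptl_s+s\ptl_t$ and $Y=\ptl_s$, and the helicoid is $\{t=0\}$. Let $\chi\in C_0^\infty(\rr)$ equal $1$ on $[-1,1]$. The area of the graph $t=\delta\chi(s)$ exceeds that of the helicoid by
\[
2\pi\int\Big(\sqrt{(s+\delta^2\chi\chi')^2+\delta^2\chi'^2}-|s|\Big)ds=2\pi\delta^2\Big(-1+\int\frac{\chi'^2}{2|s|}\,ds\Big)+o(\delta^2).
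\]
This is negative if $\int\chi'^2<2$ and $\delta$ is small.
\end{remark}

\begin{remark}[The surfaces $\ell\times S^1$ are stable, and $C^2$ regularity is needed]
For $\lambda\in\rr$ consider the immersed plane parametrized by $(x_1,\vartheta)\in\rr^2$ with
\[
x_2=\lambda\int_0^\vartheta|\sin t|\,dt .
\]
Its horizontal unit normal is the restriction of $(\operatorname{sgn}(\sin\vartheta)Y-\lambda X)/\sqrt{1+\lambda^2}$. Mollifying the sign in the variable $\vartheta$ gives smooth, divergence-free horizontal fields of length at most one. Their flux is unchanged by a variation, and it is bounded by the area. In the limit we get $A(t)\geq A(0)$.

For $\lambda=0$ the surface covers $\ell\times S^1$, and the argument applies equally to $\ell\times S^1$ itself. For $\lambda\neq0$ it is a complete, embedded, stable surface of class $C^{1,1}$ which does not appear in Theorem~\ref{th:RT}. So in that theorem $C^2$ cannot be replaced by $C^{1,1}$. These examples are analogous to the minimizers of \cite{CHY} in the Heisenberg group.
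\end{remark}

\end{document}
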